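\documentclass[aps,prd,nofootinbib,notitlepage,twocolumn]{revtex4-1}

\usepackage{amsfonts,amsmath,amssymb,bm}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bbe}{\boldsymbol{\mathrm{e}}}
\newcommand{\bd}{\boldsymbol{\mathrm{d}}}
\newcommand{\bD}{\boldsymbol{\mathrm{D}}}
\newcommand{\bomega}{\boldsymbol{\omega}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bTheta}{\boldsymbol{\Theta}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bJ}{\boldsymbol{J}}
\newcommand{\bL}{\boldsymbol{L}}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\cA}{\boldsymbol{\mathcal{A}}}
\newcommand{\cF}{\boldsymbol{\mathcal{F}}}
\newcommand{\vol}{{\star 1}}
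\newcommand{\ip}{\,\lrcorner\,}

\begin{document}

\title{First order action functional for shadow charges with an exact Yang-Mills sector}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In the Lorentz gauge theory of gravity, dark matter is an integration constant. We show that the analogous construction proposed for Yang-Mills fields propagates photons at half the speed of light in flat cosmology. We replace it by a polynomial first order action, for any compact gauge group, which contains every time-orientable solution of the standard theory and has equal canonical and Hilbert energy currents. Its globally hyperbolic solutions in the timelike phase are exactly those of the standard theory coupled to dust of arbitrary colour charge. Under a regularity condition, every coframe linear in the derivatives of 0-form fields gives sources of this dust form.
\end{abstract}

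\maketitle

\section{Introduction}

Conserved sources can enter a field theory as constants of integration. In the Lorentz gauge theory of gravity \cite{Zlosnik}, the coframe of self-dual General Relativity is replaced by the covariant derivative of a Lorentz vector $\phi^a$, the khronon. The action is polynomial and remains defined when the metric vanishes, and its solutions describe Einstein gravity with an irrotational dust. Its Hamiltonian structure is known \cite{Nikjoo}, and it has a real Euclidean counterpart \cite{Spin4}.

Kaplan {\it et al} argued that gauge theories likewise admit {\it shadow charges}, violations of the Gauss law that are carried by no material field \cite{Kaplan,Sectors}. In their coupling to gravity \cite{DelGrosso}, the constraints are dropped in the synchronous gauge. The shadow charges then follow geodesics, and the electric force on them generates a heat flux which can violate the energy conditions.

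Gallagher {\it et al} \cite{Source} sought to obtain such charges from a covariant, polynomial, first order action, subject to the consistency requirement that the Noether and Hilbert energy currents coincide. They built the Yang-Mills excitation from the derivative of an ``isokhronon'' $\alpha^a$ \cite{GKM}. This met the requirement, but they judged the model probably not viable, since its gravitational and internal integration forms cannot be chosen independently. A later canonical analysis found that it appears to have the degrees of freedom of electromagnetism on suitable backgrounds \cite{Gallagher}. To our knowledge, its viability has not been decided and no viable replacement has been given.

Here we rule out that model as a description of light and construct a replacement, by moving the isokhronon from the excitation into the coframe:
\be \label{model}
\bbe^a = \bD\phi^a + \beta\cdot\bD\alpha^a\,,
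\ee
where $\beta$ is a scalar multiplet. The shadow charges that result obey Wong's equations \cite{Wong}.

Several ingredients have a history. Producing dust by a substitution with derivatives is the mimetic mechanism \cite{Mimetic}, of which there are versions with rotating flows \cite{Rotating} and versions built from gauge field strengths \cite{Gorji}. Clebsch potentials are familiar for dust \cite{BrownKuchar} and for coloured fluids \cite{Bistrovic,GayBalmaz}, where the fluid has an action of its own. The description of colour charge by a momentum map is due to Sternberg and Weinstein \cite{Sternberg}. What we add is that a whole class of composite coframes forces this structure with no fluid term in the action, and that the polynomial (\ref{model}) realises all the coloured dust solutions globally.

Section \ref{action} solves for the sources generated by a general composite coframe. Section \ref{symmetries} verifies the consistency requirement and derives the conserved charges. Section \ref{sources} constructs the solutions of the new model and then analyses the earlier one. Section \ref{conclusion} states the limits of the results.

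\section{The action principle}
\label{action}

The gauge algebra is $\mathfrak{s}_+\oplus\mathfrak{s}_-\oplus\mathfrak{g}$, where $\mathfrak{s}_\pm$ are the self-dual and anti-self-dual halves of the complex Lorentz algebra and $\mathfrak{g}$ belongs to a compact group $G$. The connections are ${}^\pm\bomega$ and $\bA$, and $\bD$ is the total covariant derivative. We collect $\cA=({}^+\bomega,\bA)$, with curvature $\cF=({}^+\bR,\bF)$, and write $\langle\cdot\rangle$ for an invariant pairing. Our conventions are $\eta=\mathrm{diag}(-1,1,1,1)$, $\epsilon_{0123}=1$ and $\vol=\bbe^0\wedge\bbe^1\wedge\bbe^2\wedge\bbe^3$.

An element of $\mathfrak{s}_-$ is fixed by its three free boost components,
\be \label{asd}
\lambda^I{}_J = is\,\epsilon_{IJK}\lambda^K{}_0\,,
\ee
where capitals are spatial indices and $s=\pm1$ is conventional. Consequently, for any non-null vector $u$,
\be \label{iso}
\mathfrak{s}_-\to u^\perp\,,\quad \lambda\mapsto\lambda u\quad\text{is an isomorphism}.
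\ee

We start from the {\it standard theory}
\be \label{L0}
\bL_0 = \kappa\,\bbe^a\wedge\bbe^b\wedge{}^+\bR_{ab} + \bL_M(\bbe,\psi,\bD\psi,\bF)\,,
\ee
with $\kappa$ normalised so that $8\pi G_N=1$. Here $\bL_M$ is a gauge-invariant exterior polynomial, the matter fields $\psi$ are 0-forms, and ${}^-\bomega$ does not appear. The chiral fermion and scalar Lagrangians of \cite{ART,Source} are of this kind. So is the Yang-Mills Lagrangian with an auxiliary 0-form $z_{ab}=-z_{ba}$ \cite{GKM},
\be \label{YM}
\bL_{YM} = \tfrac14\langle z_{ab}z^{ab}\rangle\vol - \tfrac14\epsilon^{ab}{}_{cd}\langle z_{ab}\bF\rangle\wedge\bbe^c\wedge\bbe^d\,,
\ee
whose equation of motion (EoM) sets $z_{ab}=F_{ab}$. We write
\be \label{var0}
\delta\bL_0 = \delta\bbe^a\wedge\bM_a + \langle\delta\cA\wedge\bX\rangle + \delta\psi\,\bE_\psi + \bd\bTheta_0\,.
\ee
The standard EoMs are $\bM_a=\bX=\bE_\psi=0$. A nonzero $\bM_a$ adds to the material energy current $\bt_a=-\partial\bL_M/\partial\bbe^a$, and a nonzero $\bX$ adds to the material spin and gauge currents. These 3-forms are thus the shadow sources.

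Now let $\Phi$ be a 0-form valued in any representation $W$ of the gauge group, and let $\vartheta^a$ be an equivariant vector-valued 1-form on $W$. We define $\bL$ by substituting
\be \label{general}
\bbe^a = \vartheta^a(\bD\Phi)
\ee
into $\bL_0$, and vary $\Phi$, ${}^-\bomega$, $\cA$ and $\psi$. The class includes the khronon, the model (\ref{model}), and coframes bilinear in commuting spinors, cf.\ \cite{Spinor}. With $d$ the exterior derivative on $W$, equivariance and the chain rule give
\begin{align} \label{vare}
\delta\bbe^a &= \bD\big(\vartheta^a(\delta\Phi)\big) + d\vartheta^a(\delta\Phi,\bD\Phi) \nonumber\\
&\quad + \vartheta^a\big((\delta{}^-\bomega+\delta\cA)\Phi\big)\,.
\end{align}
The symplectic potential is therefore
\be \label{symp}
\bTheta=\bTheta_0+\vartheta^a(\delta\Phi)\bM_a\,.
\ee

We call $\Phi\in W$ {\it regular} if the vectors $\vartheta^a(\lambda\Phi)$, $\lambda\in\mathfrak{s}_-$, span a 3-plane with a non-null normal $u_a(\Phi)$. We scale this normal so that $u_au^a=-1$, choosing its sign locally. On the regular set we define an invariant 1-form and its momentum map,
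\be \label{theta}
\theta=-u_a\vartheta^a\,,\qquad \langle Q\lambda\rangle=-\theta(\lambda\Phi)\,,
\ee
for $\lambda\in\mathfrak{s}_+\oplus\mathfrak{g}$. By construction $\theta(\lambda\Phi)=0$ for $\lambda\in\mathfrak{s}_-$. Where $\bbe^a$ is invertible, $u$ is a spacetime vector, and we write a dot for $u\ip\bD$. Off-shell,
\be \label{clebsch}
\bu\equiv u_a\bbe^a=-\theta(\bD\Phi)\,,\qquad \theta(\dot\Phi)=1\,.
\ee

Consider a region where $\Phi$ is regular and $\bbe^a$ is invertible. The following steps hold for complex fields. The EoM of ${}^-\bomega$ is $\vartheta^a(\lambda\Phi)\bM_a=0$ for all $\lambda\in\mathfrak{s}_-$, which says that $\bM_a=-u_a\bmu$ for some 3-form $\bmu$. The EoM of $\cA$ then reads $\bX=Q\bmu$. The EoM of $\Phi$ is
\be
d\vartheta^a(v,\bD\Phi)\wedge\bM_a-\vartheta^a(v)\bD\bM_a=0
\ee
for all $v\in W$. Insert $\bM_a=-u_a\bmu$ and use
\be
d\theta(v,\bD\Phi)=\vartheta^a(v)\bD u_a-du_a(v)\bbe^a-u_ad\vartheta^a(v,\bD\Phi)\,. \nonumber
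\ee
The equation becomes
\be \label{phieom}
\big[d\theta(v,\bD\Phi)+du_a(v)\bbe^a\big]\wedge\bmu=\theta(v)\bd\bmu\,.
\ee

Two choices of $v$ simplify it. First take $v=\lambda\Phi$ with $\lambda\in\mathfrak{s}_-$. Since $\theta$ is invariant and $\theta(v)=0$ throughout the regular set, Cartan's formula gives $v\ip d\theta=0$. What remains is $(\lambda u)_a\bbe^a\wedge\bmu=0$, and by (\ref{iso}) this means
\be \label{mu}
\bmu=\rho\,u\ip\vol
\ee
for a function $\rho$. As $u^adu_a=0$, the second term in (\ref{phieom}) now vanishes for every $v$, leaving $\rho\,d\theta(v,\dot\Phi)\vol=\theta(v)\bd\bmu$. Next take $v=\dot\Phi$, which by (\ref{clebsch}) gives $\bd\bmu=0$. The full set of EoMs is thus equivalent to (\ref{mu}) together with
\be \label{dust}
\bM_a=-u_a\bmu\,,\quad \bX=Q\bmu\,,\quad \bE_\psi=0\,,\quad \bd\bmu=0\,,
\ee
and
\be \label{reeb}
\rho\,\dot\Phi\ip d\theta=0\,.
\ee

The last equation fixes the motion of the sources. Cartan's formula gives $\langle\dot Q\lambda\rangle=d\theta(\lambda\Phi,\dot\Phi)$. Differentiating (\ref{clebsch}), in which the curvature of ${}^-\bomega$ drops out, gives $u\ip\bd\bu=-d\theta(\dot\Phi,\bD\Phi)+\langle Q\,u\ip\cF\rangle$. Hence, wherever $\rho\neq0$,
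\be \label{wong}
\dot Q=0\,,\qquad u\ip\bd\bu=\langle Q\,u\ip\cF\rangle\,.
\ee
For a unit vector, $u\ip\bd\bu$ is the Levi-Civita acceleration, so these are Wong's equations. We have shown the following.

{\it For every coframe (\ref{general}) and every matter sector (\ref{L0}), the shadow sources in a regular, non-degenerate region are those of a conserved pressureless dust, with stress tensor $\rho u_\mu u_\nu$ and charge per unit mass $Q$, moving according to (\ref{wong}).}

The $\mathfrak{s}_+$ part of $Q$ is a self-dual spin and the $\mathfrak{g}$ part is a colour charge. If $\ker d\theta\subset\ker\theta$, then (\ref{clebsch}) and (\ref{reeb}) force $\rho=0$ and there are no shadow sources.

We now specify the model (\ref{model}). The scalar $\beta$ and the Lorentz vector $\alpha^a$ take values in a real orthogonal representation $V$ of $G$, with product denoted by a central dot. The action is polynomial, contains only first derivatives, and is defined at $\bbe^a=0$. In terms of $\chi^a=\phi^a+\beta\cdot\alpha^a$,
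\be \label{model2}
\bbe^a=\bD\chi^a-\alpha^a\cdot\bD\beta\,.
\ee
At all points, regular or not, the EoMs of $\phi^a$, $\alpha^a$ and $\beta$ are
\be \label{eoms}
\bD\bM_a=0\,,\quad \bD(\beta\bM_a)=0\,,\quad \bD\alpha^a\wedge\bM_a=0\,,
\ee
and the connections enter the variation of the coframe through
\be \label{conn}
\delta\bbe^a=\delta\bomega^a{}_b\chi^b-\alpha^a\cdot(\delta\bA\,\beta)\,.
\ee

By (\ref{iso}), every point with $\chi_a\chi^a\neq0$ is regular. Writing $\chi^a=\tau u^a$ and $p=u_a\alpha^a$, we find
\be \label{contact}
\theta=d\tau+p\cdot d\beta\,,\qquad \langle Q\lambda\rangle=-p\cdot\lambda\beta\,.
\ee
The dust therefore has colour and no spin. The khronon is needed for its existence: without $\phi^a$ one has $\tau=-p\cdot\beta$, so $\theta=-\beta\cdot dp$ and $\ker d\theta\subset\ker\theta$.

We say that a solution is in the {\it timelike phase} if $\bbe^a$ is invertible, the fields $\bbe^a$, $\bA$, $\phi^a$, $\alpha^a$, $\beta$, $\bM_a$ are real, and $\chi^a=\tau u^a$ with $u$ a smooth unit timelike vector and $\tau\neq0$ on a dense set. By a {\it dust solution} we mean smooth fields $(\bbe,\cA,\psi,\rho,u,Q)$ satisfying (\ref{mu}), (\ref{dust}), and (\ref{wong}) where $\rho\neq0$, with $\bbe^a$ real and invertible, $\bA$ and $\rho$ real, $u$ unit timelike and $Q$ valued in $\mathfrak{g}$. By continuity, every solution in the timelike phase gives a dust solution. The converse is proved in Section \ref{sources}.

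\section{Symmetries}
\label{symmetries}

\subsection{Diffeomorphism}

A covariant diffeomorphism acts by $\xi\ip\bD$ on 0-forms, and changes each connection by the contraction of $\xi$ with its curvature. Since $\xi\ip$ is an antiderivation that annihilates 0-forms, applying it to $\bL_M$ gives
\be \label{hilbert}
(\xi\ip\bbe^a)\bt_a=\delta_\xi\psi\frac{\partial\bL_M}{\partial\bD\psi}+\Big\langle\delta_\xi\bA\wedge\frac{\partial\bL_M}{\partial\bF}\Big\rangle-\xi\ip\bL_M\,.
\ee
This is the consistency requirement, Eq.~(17) of \cite{Source}, and it holds off-shell. All the fundamental fields in $\bL$ are also 0-forms or connections. The same rule therefore gives $\xi\ip\bL=\bTheta(\delta_\xi)$, and the total Noether current $\bJ_\xi$ vanishes identically, also for degenerate coframes.

This Leibniz argument is standard \cite{Hehl}. For an auxiliary 1-form it yields one more term, proportional to the EoM of that field. The failure reported in \cite{Source} for ordinary Yang-Mills theory is thus an off-shell effect. It is absent for (\ref{YM}) when $\bt_a$ is computed at fixed $z_{ab}$.

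\subsection{Shift symmetry}

The coframe (\ref{model}) is unchanged by covariantly constant shifts of $\phi^a$ and of $\alpha^a$. Both shift symmetries of \cite{Source} are therefore retained, with the integration forms $\bM_a$ and $\beta\bM_a$ of (\ref{eoms}). Covariantly constant parameters exist only for special connections, however \cite{Spin4}. There is a larger family of symmetries that exists on every regular configuration.

Let $f(\beta,p)$ be any $G$-invariant function. Keep fixed $\cA$, $\psi$, $u^a$ and the part of $\alpha^a$ orthogonal to $u^a$, and set
\be \label{Y}
\delta_f\beta=\frac{\partial f}{\partial p}\,,\quad \delta_fp=-\frac{\partial f}{\partial\beta}\,,\quad \delta_f\tau=f-p\cdot\frac{\partial f}{\partial p}\,.
\ee
This is a gauge-invariant vector field $Y$ on the regular set, with $\theta(Y)=f$ and $Y\ip d\theta=-df$. It therefore preserves $\theta$, and by (\ref{clebsch}) the change it induces in $\bbe^a$ is orthogonal to $u^a$. By (\ref{iso}) and (\ref{conn}), a unique $\delta_f{}^-\bomega$ cancels that change. The combined transformation leaves $\bL$ exactly invariant, and (\ref{symp}) gives its current on-shell,
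\be
\bJ_f=f\bmu\,.
\ee

Since $\bmu=u^a\bM_a$ is invariant, the charges $C_f=\int_\Sigma f\bmu$ on a spatial slice $\Sigma$ obey
\be
\delta_fC_g=C_{\{g,f\}}\,,\quad \{g,f\}=\frac{\partial g}{\partial\beta}\cdot\frac{\partial f}{\partial p}-\frac{\partial g}{\partial p}\cdot\frac{\partial f}{\partial\beta}\,.
\ee
They realise the Poisson algebra of invariant functions on $V\times V$. The central element $f=1$ is the shadow mass. Invariant polynomials in $Q$ give the Abelian shadow charges and the integrated Casimirs of the colour charge.

\section{Sources}
\label{sources}

It remains to determine which sources actually occur. Choose a faithful representation $G\subset O(n)$ and take
\be \label{V}
V=\mathbb{R}^{n\times(n+3)}\oplus\mathbb{R}^8\,,\qquad \beta=(\beta',y)\,,
\ee
where $G$ multiplies the matrix $\beta'$ from the left and $y$ consists of singlets. This one choice serves for all solutions and all bundle topologies.

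\subsection{Standard theory}
\label{standard}

Take any solution of the standard theory with a real time-orientable metric and real $\bA$, and any unit timelike field $u$ on it. By (\ref{iso}) there is a unique smooth ${}^-\bomega$ such that, with the given ${}^+\bomega$,
\be \label{Du}
\bD u^a=0\,.
\ee
By Whitney's theorem \cite{Hirsch}, spacetime has an immersion $y$ into $\mathbb{R}^8$. Put $\beta=(0,y)$, let $\alpha^a$ be the unique solution of $\alpha^a\cdot\bd y=-\bbe^a$ tangent to the immersion, and set $\phi^a=u^a-\beta\cdot\alpha^a$. Then $\chi^a=u^a$, and (\ref{model2}) returns the given coframe. All the EoMs hold, because $\bM_a$, $\bX$ and $\bE_\psi$ vanish in (\ref{var0}).

{\it Every time-orientable solution of the standard theory is thus globally a solution of the model (\ref{model}), in the timelike phase.}

The corresponding statement fails for $\bbe^a=\bD\phi^a$ even in vacuum. With $\phi^a=\tau u^a$, that coframe degenerates at $\tau=0$, so $\tau$ has a fixed sign. But $\bu=-\bd\tau$, so the flow lines are geodesics along which $\tau$ changes at unit rate. The timelike phase of the original theory therefore contains no geodesically complete spacetime.

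\subsection{Shadow charges}
\label{shadow}

Now take any dust solution with a smooth spacelike Cauchy surface $\Sigma$. Each flow line of $u$ meets $\Sigma$ exactly once. Let $\tau$ be the proper time along the flow, measured from $\Sigma$, and define ${}^-\bomega$ by (\ref{Du}).

On $\Sigma$, choose an immersion $y$ and a section $\beta'$ that has rank $n$ everywhere. Such a section exists by transversality \cite{Hirsch}: the $n\times(n+3)$ matrices of lower rank form finitely many submanifolds of codimension at least 4, while $\dim\Sigma=3$. Extend $\beta$ to spacetime by parallel transport, $\dot\beta=0$.

For a tangent vector $v$ and $\lambda\in\mathfrak{g}$, define
\be
\mathcal{B}(v,\lambda)=v\ip\bD\beta+\lambda\beta\,.
\ee
If this vanishes, its singlet part shows that $v\propto u$. Then $\lambda\beta'=0$, and so $\lambda=0$. Thus $\mathcal{B}$ has constant rank, and its kernel is spanned by $(u,0)$. Now impose, for all $v$ and $\lambda$,
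\be \label{alpha}
\alpha^a\cdot\mathcal{B}(v,\lambda)=u^a\big(v\ip\bd\tau+\langle Q\lambda\rangle\big)-v\ip\bbe^a\,.
\ee
The right-hand side vanishes on $(u,0)$. There is therefore a unique solution with each $\alpha^a$ in the image of $\mathcal{B}$, and it is smooth and globally defined. Finally set $\phi^a=\tau u^a-\beta\cdot\alpha^a$.

Eq.~(\ref{alpha}) at $\lambda=0$, together with (\ref{Du}), shows that (\ref{model2}) is the given coframe. At $v=0$ it gives $p\cdot\lambda\beta=-\langle Q\lambda\rangle$, so by (\ref{conn}) the EoM of $\bA$ is the given Yang-Mills equation with source $Q\bmu$. The EoMs of ${}^\pm\bomega$ hold because $\chi_{[a}\bM_{b]}=0$ and $\bX$ has no spin part. The first two equations in (\ref{eoms}) follow from $\bD u^a=0$, $\bd\bmu=0$ and $\dot\beta=0$. The third reduces to $\rho\dot p=0$.

To verify this last equation, use comoving coordinates $(\tau,x^i)$ and a local gauge with $u\ip\bA=0$. Then $\beta$ is independent of $\tau$. So is the image of $\mathcal{B}$, which is spanned by the $\partial_i\beta$ and the $\lambda\beta$. The vector $p$ lies in this image and is determined there by (\ref{alpha}),
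\be \label{pcomp}
p\cdot\lambda\beta=-\langle Q\lambda\rangle\,,\qquad p\cdot\partial_i\beta=\langle QA_i\rangle-u_i\,.
\ee
In the same variables, (\ref{wong}) reads $\partial_\tau Q=0$ and $\partial_\tau u_i=\langle Q\,\partial_\tau A_i\rangle$. Both right-hand sides of (\ref{pcomp}) are thus constant along the flow where $\rho\neq0$, and $\rho\dot p=0$ follows.

We never divided by $\tau$, so the fields are smooth and solve the EoMs on $\Sigma$ as well. Combining this with Section \ref{action} gives our main result.

{\it On spacetimes with a smooth spacelike Cauchy surface, the timelike phase of the model (\ref{model}), (\ref{V}) yields precisely the dust solutions: the standard theory (\ref{L0}) coupled to Wong dust, with no further restriction on its vorticity or charge.}

Since $\bd\bmu=0$ is a linear homogeneous equation for $\rho$ along each flow line, the sign of $\rho$ is preserved. If $\rho\ge0$ on $\Sigma$, the shadow source obeys the dominant energy condition everywhere. If $\rho Q=0$ on $\Sigma$, the Yang-Mills equations keep their standard form everywhere, in the presence of arbitrary neutral dark matter. If $\rho=0$ on $\Sigma$, all the field equations are standard.

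\subsection{Initial data}

The freedom in the integration forms can be expressed in terms of Cauchy data. Consider Einstein-Yang-Mills theory without other matter. Take any analytic metric, extrinsic curvature, gauge potential and electric field on a compact $\Sigma$, imposing no constraints. Let $N$ be the unit normal and $Z_{\mu\nu}=G_{\mu\nu}-T^{YM}_{\mu\nu}$. The data determine the violations of the Hamiltonian, momentum and Gauss constraints,
\begin{gather}
\mathcal{H}=Z_{\mu\nu}N^\mu N^\nu\,,\qquad \mathcal{P}_i=-Z_{i\nu}N^\nu\,,\nonumber\\
\mathcal{G}=-N_\nu D_\mu F^{\mu\nu}\,.
\end{gather}
Assume only that $\mathcal{H}>|\mathcal{P}|$. With $\gamma=(1-|\mathcal{P}|^2/\mathcal{H}^2)^{-1/2}$, define on $\Sigma$
\be \label{data}
u=\gamma\Big(N+\frac{\mathcal{P}}{\mathcal{H}}\Big)\,,\quad \rho=\frac{\mathcal{H}}{\gamma^2}\,,\quad Q=\frac{\mathcal{G}}{\rho\gamma}\,.
\ee
The normal components of
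\be \label{EYM}
Z_{\mu\nu}=\rho u_\mu u_\nu\,,\qquad D_\mu F^{\mu\nu}=\rho Qu^\nu
\ee
then hold on $\Sigma$.

In the synchronous and temporal gauges, the spatial components of (\ref{EYM}), the equation $\bd\bmu=0$, and (\ref{wong}) form a Cauchy-Kovalevskaya system for $g_{ij}$, $A_i$, $\rho$, $u_i$ and $Q$. (The time component of the force law follows from $u^2=-1$.) It has an analytic solution near $\Sigma$.

The remaining equations propagate. The difference of the two sides of the Yang-Mills equation is covariantly conserved, has only a time component and vanishes initially, so it vanishes everywhere. The force law then makes the total stress tensor conserved. By the Bianchi identity, the $0\nu$ components of $Z^{\mu\nu}-\rho u^\mu u^\nu$ satisfy a linear homogeneous Cauchy-Kovalevskaya system with zero data, and vanish too. Applying Section \ref{shadow} in a globally hyperbolic neighbourhood of $\Sigma$, we obtain:

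{\it All analytic data with $\mathcal{H}>|\mathcal{P}|$ and arbitrary $\mathcal{G}$ evolve into a solution of the model.}

The shadow charge is therefore independent of the shadow energy and momentum, except that it must be carried by some shadow mass. Some such exception is unavoidable. If $Z_{\mu\nu}=0$ on an open set, the Bianchi identity forces any shadow current $j^\nu$ there to be force-free, $\langle F_{\mu\nu}j^\nu\rangle=0$.

\subsection{On the isokhronon excitation}

We finally turn to the modified theory of \cite{GKM,Source}. There $\bbe^a=\bD\phi^a$, the field $\alpha^a$ is in the adjoint representation, and (\ref{YM}) is replaced by
\be \label{old}
\big\langle\bD\alpha^a\wedge\bbe^b\wedge\big(\tfrac12\epsilon_{abcd}\bD\alpha^c\wedge\bbe^d-\eta_{ab}\bF\big)\big\rangle\,.
\ee
We take $G=U(1)$. The linearisation about $\alpha^a=\bA=0$ for any other group consists of copies of this case. Writing $\bD\alpha^a=h^a{}_b\bbe^b$ and $\bT^a=\bD\bbe^a$, the Lagrangian is, up to an exact form,
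\be \label{old2}
\big[(h^a{}_a)^2-h^a{}_bh^b{}_a\big]\vol+\alpha^a\bT_a\wedge\bF\,.
\ee

The intended Maxwell limit is the sector where the integration form of $\alpha^a$ vanishes. In that sector $h_{ab}$ is proportional to the dual of $F_{ab}$ \cite{GKM}, so $h_{(ab)}=0$. This is Killing's equation $\nabla_{(\mu}\alpha_{\nu)}=0$ for the symmetric part $\nabla$ of the affine connection. The usual cyclic permutation expresses $\nabla_\mu\nabla_\nu\alpha_\rho$ linearly in $\alpha$, so a solution is fixed by $\alpha_\mu$ and $\nabla_{[\mu}\alpha_{\nu]}$ at one point. {\it On any given connected non-degenerate background $(\phi,\bomega)$, this sector contains at most a 10-dimensional space of Maxwell fields.}

Allowing a nonzero integration form does not restore light. Consider a flat Friedmann background with spinless matter, $\bbe^0=\bd t$, $\bbe^I=a(t)\bd x^I$, and the homogeneous khronon $\phi^a=t\delta^a_0$. Since (\ref{old2}) is quadratic, the gravitational perturbations decouple. Put $w=1/t$, $H=\partial_ta/a$ and $k=w-H$. The background ${}^+\bomega$ is the self-dual Levi-Civita connection, so the contorsion is anti-self-dual. Then $\bD\phi^a=\bbe^a$ and (\ref{asd}) give
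\be
\bomega^I{}_0=w\bbe^I\,,\qquad \bomega^I{}_J=isk\,\epsilon_{IJK}\bbe^K\,,
\ee
and hence
\be \label{torsion}
\bT^0=0\,,\quad \bT^I=-k\big(\bbe^0\wedge\bbe^I+is\,\epsilon_{IJK}\bbe^J\wedge\bbe^K\big)\,.
\ee
If $k\equiv0$, the gauge field drops out of (\ref{old2}) and is undetermined. We therefore work on an interval where $k\neq0$. This covers Minkowski space and the radiation and matter eras.

For $\alpha^a=(\sigma,\vec\alpha)$ we have
\begin{gather}
h^0{}_0=\partial_t\sigma\,,\quad h^0{}_I=\frac{\partial_I\sigma}{a}+w\alpha_I\,,\quad h^I{}_0=\partial_t\alpha_I\,,\nonumber\\
h^I{}_K=\frac{\partial_K\alpha_I}{a}+w\sigma\delta_{IK}+isk\,\epsilon_{IJK}\alpha_J\,.
\end{gather}
Introduce the conformal time $\eta$, the vector $\vec b=ka^2\vec\alpha$, and
\be
\bF=E_I\bd x^I\wedge\bd\eta+\tfrac12\epsilon_{IJK}B_I\bd x^J\wedge\bd x^K\,. \nonumber
\ee
After integrations by parts, using $\partial_tw=-w^2$, the action is
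\begin{align} \label{quadratic}
&\int dt\,d^3x\,\Big[4\sigma\,\nabla\!\cdot\vec b+9a^3wk\sigma^2+2isa^2k\,\vec\alpha\cdot\nabla\!\times\vec\alpha\nonumber\\
&\qquad\qquad +a^3(3Hw-w^2-2k^2)\vec\alpha^{\,2}\Big]\nonumber\\
&\quad-\int d\eta\,d^3x\;\vec b\cdot\big(\vec B-2is\vec E\big)\,.
\end{align}

Varying $\bA$ gives $\bd(\alpha^a\bT_a)=0$, that is,
\be \label{beq}
\nabla\cdot\vec b=0\,,\qquad 2is\,\partial_\eta\vec b=\nabla\times\vec b\,.
\ee
Varying $\sigma$ then gives $\sigma=0$. Varying $\vec\alpha$ gives $\vec B-2is\vec E=\vec S$, where $\vec S$ is a combination of $\vec b$ and $\nabla\times\vec b$ with time-dependent coefficients. With this relation, $\bd\bF=0$ becomes
\be \label{Beq}
\nabla\cdot\vec B=0\,,\qquad 2is\,\partial_\eta\vec B=-\nabla\times(\vec B-\vec S)\,.
\ee
Iterating (\ref{beq}) and (\ref{Beq}), we obtain
\begin{subequations} \label{waves}
\begin{align}
(\nabla^2-4\partial_\eta^2)\,\vec b&=0\,,\\
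(\nabla^2-4\partial_\eta^2)\vec B&=(2is\,\partial_\eta-\nabla\times)\,\nabla\times\vec S\,.
\end{align}
\end{subequations}

Suppose that $\alpha^a$ and $\bF$ vanish for $|x|>r$ at the time $\eta_0$. By (\ref{beq}) and (\ref{Beq}), so do $\partial_\eta\vec b$ and $\partial_\eta\vec B$. The domain of dependence property of (\ref{waves}), applied first to $\vec b$ and then to $\vec B$, shows that $\alpha^a$ and $\bF$ vanish for
\be
|x|>r+\tfrac12|\eta-\eta_0|\,.
\ee
The speed $1/2$ is attained by the complex waves with $\alpha^a=0$ and $\vec B=2is\vec E$. A reality condition can only remove solutions.

{\it On these backgrounds, linear electromagnetic signals in the theory (\ref{old}) travel at no more than half the speed of light, whatever the integration forms.}

\section{Conclusion}
\label{conclusion}

Shadow charges can be obtained from a polynomial first order action without giving up any time-orientable solution of the standard theory. The coframe (\ref{model}) does this for every compact gauge group, with fermions and scalars included. It keeps the two shift symmetries of \cite{Source} and the equality of the Noether and Hilbert currents. Its shadow sector is a coloured dust which feels the Lorentz force and preserves the sign of its energy, so its dynamics differ from those of the geodesic shadow charges of \cite{DelGrosso}. No other regular coframe of the form (\ref{general}) can give the sources a pressure or a heat flux.

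The results are classical and have definite limits. We have not classified solutions that are degenerate or non-regular on an open set. Dust generically forms caustics, and our statements apply as long as it stays smooth. The representation (\ref{V}) is sufficient, and we do not claim that it is minimal. Many choices of $(\phi,\alpha,\beta,{}^-\bomega)$ describe the same dust solution, and where $\rho=0$ their evolution is not determined, just as the velocity of ordinary dust is undetermined in vacuum. The metric, gauge and matter fields are unaffected by this, but a quantum treatment would have to address it.

\begin{thebibliography}{99}

\bibitem{Zlosnik} T.~Z{\l}o\'snik, F.~Urban, L.~Marzola and T.~Koivisto, ``Spacetime and dark matter from spontaneous breaking of Lorentz symmetry,'' Class. Quant. Grav. {\bf 35}, 235003 (2018), arXiv:1807.01100.

\bibitem{Nikjoo} M.~Nikjoo and T.~Zlosnik, ``Hamiltonian formulation of gravity as a spontaneously-broken gauge theory of the Lorentz group,'' arXiv:2308.01108.

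\bibitem{Spin4} T.~Koivisto, L.~Zheng and T.~Zlosnik, ``A $Spin(4)$ gauge theory of space, time, gravitation, matter and dark matter,'' arXiv:2507.00968.

\bibitem{Kaplan} D.~E.~Kaplan, T.~Melia and S.~Rajendran, ``The classical equations of motion of quantized gauge theories,'' Parts 1 and 2, arXiv:2305.01798 and arXiv:2307.09475.

\bibitem{Sectors} ``Shadow sectors of gauge theories,'' arXiv:2510.14079.

\bibitem{DelGrosso} L.~Del Grosso, D.~E.~Kaplan, T.~Melia, V.~Poulin, S.~Rajendran and T.~L.~Smith, ``Cosmological consequences of unconstrained gravity and electromagnetism,'' arXiv:2405.06374.

\bibitem{Source} P.~Gallagher, T.~S.~Koivisto, L.~Marzola, L.~Varrin and T.~Zlosnik, ``Consistent first order action functional for gauge theories,'' arXiv:2311.07464.

\bibitem{GKM} P.~Gallagher, T.~Koivisto and L.~Marzola, ``Pregeometric first order Yang-Mills theory,'' Phys. Rev. D {\bf 105}, 125010 (2022), arXiv:2202.05657.

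\bibitem{Gallagher} P.~Gallagher, ``Canonical aspects of pregeometric vector-based first order gauge theory,'' arXiv:2403.02578.

\bibitem{Wong} S.~K.~Wong, Nuovo Cim. A {\bf 65}, 689 (1970).

\bibitem{Mimetic} A.~H.~Chamseddine and V.~Mukhanov, ``Mimetic dark matter,'' JHEP {\bf 11}, 135 (2013), arXiv:1308.5410.

\bibitem{Rotating} A.~O.~Barvinsky, ``Dark matter as a ghost free conformal extension of Einstein theory,'' JCAP {\bf 01}, 014 (2014); S.~A.~Paston, ``Forms of action for perfect fluid in General Relativity and mimetic gravity,'' Phys. Rev. D {\bf 96}, 084059 (2017).

\bibitem{Gorji} M.~A.~Gorji {\it et al}, ``Gauge field mimetic cosmology,'' arXiv:1807.06335; M.~A.~Gorji, P.~Jirou\v{s}ek, A.~Vikman and M.~Yamaguchi, ``Disformal maps: classification and singular dynamics,'' arXiv:2608.04094.

\bibitem{BrownKuchar} J.~D.~Brown and K.~V.~Kucha\v{r}, ``Dust as a standard of space and time in canonical quantum gravity,'' Phys. Rev. D {\bf 51}, 5600 (1995).

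\bibitem{Bistrovic} B.~Bistrovic, R.~Jackiw, H.~Li, V.~P.~Nair and S.-Y.~Pi, ``Non-Abelian fluid dynamics in Lagrangian formulation,'' arXiv:hep-th/0210143.

\bibitem{GayBalmaz} F.~Gay-Balmaz, C.~Tronci and C.~Vizman, ``Geometric dynamics on the automorphism group of principal bundles: geodesic flows, dual pairs and chromomorphism groups,'' arXiv:1006.0650.

\bibitem{Sternberg} S.~Sternberg, Proc. Natl. Acad. Sci. USA {\bf 74}, 5253 (1977); A.~Weinstein, Lett. Math. Phys. {\bf 2}, 417 (1978).

\bibitem{ART} A.~Ashtekar, J.~D.~Romano and R.~S.~Tate, ``New variables for gravity: inclusion of matter,'' Phys. Rev. D {\bf 40}, 2572 (1989).

\bibitem{Spinor} K.~Akama, Prog. Theor. Phys. {\bf 60}, 1900 (1978); Yu.~N.~Obukhov and F.~W.~Hehl, Phys. Lett. B {\bf 713}, 321 (2012), arXiv:1202.6045.

\bibitem{Hehl} F.~W.~Hehl, J.~D.~McCrea, E.~W.~Mielke and Y.~Ne'eman, Phys. Rept. {\bf 258}, 1 (1995).

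\bibitem{Hirsch} M.~W.~Hirsch, {\it Differential Topology} (Springer, 1976), Chapters 2 and 3.

\end{thebibliography}

\end{document}
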